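\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{notation}{Notation}
\newtheorem{example}{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Branch}{Branch}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Frac}{Frac}
\newcommand{\ger}[1]{\mathfrak{#1}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\bs}{\smallsetminus}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sh}{\mathrm{sh}}

\begin{document}
\title[Purity at General Points]{Purity at General Points and Local Obstructions to Extending \'{E}tale Covers}
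\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a normal noetherian scheme and $Z\subsetneq X$ a closed subset. Using regular alterations, Stibitz showed that the local obstructions to extending \'etale covers across the singular locus are finite exactly when a single Galois cover removes them all. We prove this for $Z$ of any codimension, assuming only that $Z$ is J-2. In particular it holds for every quasi-excellent $X$. The main step is that a J-2 scheme has only finitely many points of codimension $\geq 2$ at which purity of the branch locus fails. We also show that the statement for arbitrary normal noetherian schemes is false, even for Nagata schemes with excellent local rings.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be an integral normal noetherian scheme, $Z\subsetneq X$ a closed subset and $U=X\bs Z$. When does a finite \'etale cover of $U$ extend to one of $X$? Writing $X_x$ for the strict Henselization at a geometric point $x$ and $Z_x$ for the preimage of $Z$ in it, the obstruction at $x$ is the group
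\[G_x=\im\big[\pi_1(X_x\bs Z_x)\to\pi_1(U)\big],\]
which is well defined up to conjugacy. All fundamental groups in this paper are \'etale. One finite obstruction can always be removed by passing to a Galois cover. The problem is to remove infinitely many at once.

Stibitz \cite[Theorem 1]{Sti} solved this problem for $Z=\Sing(X)$ when $X$ is of finite type over an excellent base of dimension $\leq 2$. The restriction is there so that $X$ and its covers have regular alterations \cite{dJ}. One would like the result for every normal noetherian scheme. We will see that this is false, but that it becomes true under a mild condition on $Z$ alone.

Recall that a noetherian scheme is \emph{J-2} if every scheme of finite type over it has open regular locus. This is one of the two axioms of quasi-excellence. By a \emph{cover} of $X$ we mean a finite surjective morphism from an integral normal scheme that is \'etale over $U$. For $Z=\Sing(X)$ these are the quasi-\'etale covers.

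\begin{theorem}\label{main}
Let $X$ be an integral normal noetherian scheme and $Z\subsetneq X$ a closed subset which, with its reduced structure, is J-2. The following are equivalent.
\begin{enumerate}[(i)]
\item Every $G_x$ is finite.
\item Some open normal subgroup $H\subseteq\pi_1(U)$ meets every $G_x$ trivially.
\item In every tower $X=X_0\leftarrow X_1\leftarrow X_2\leftarrow\cdots$ of covers, each Galois over $X$, all but finitely many of the maps $X_{i+1}\to X_i$ are \'etale.
\item There is a Galois cover $\rho:Y\to X$ such that every finite \'etale cover of $\rho^{-1}(U)$ extends to a finite \'etale cover of $Y$.
\item The groups $G_x$ are finite and fall into finitely many conjugacy classes.
\item The number of non-\'etale maps in a tower as in (iii) is bounded independently of the tower.
\end{enumerate}
If $Z$ is not assumed to be J-2, then (ii)--(vi) are still equivalent, and they imply (i).
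\end{theorem}

In the setting of \cite{Sti}, conditions (i)--(iv) are the four conditions considered there, since $\rho^{-1}(U)$ and $Y_{\mathrm{reg}}$ have the same finite \'etale covers by purity. Theorem \ref{main} applies to all normal quasi-excellent schemes, in any characteristic, and $Z$ may contain divisors. It also puts no condition on formal fibers. For instance, it applies to every normal noetherian local domain of dimension $3$ and every $Z$ of codimension $\geq2$, because local rings of dimension $\leq 1$ are J-2 \cite[Tag 07PJ]{Stacks}.

Alterations are replaced by the following finiteness theorem, which does not need normality. The \emph{link} $L_x$ of a point $x$ is the punctured spectrum of the completion of $\OO_{X,x}^{\sh}$.

\begin{theorem}\label{finite}
Let $X$ be a noetherian scheme and $Z\subseteq X$ a closed subset that is J-2. Then $L_x$ is simply connected for all but finitely many $x\in Z$ with $\dim\OO_{X,x}\geq2$.
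\end{theorem}

\begin{example}
Let $X=(\mathbb{A}^2_{\CC}/\pm)\times\mathbb{A}^1_{\CC}$ and let $Z$ be its singular line. Then $G_x=\mathbb{Z}/2$ at every point of $Z$. The link of a closed point of $Z$ is nevertheless simply connected, being the quotient of a simply connected scheme by an involution with a fixed point. Thus the only exceptional point in Theorem \ref{finite} is the generic point of $Z$. A branch locus can contain a closed point of $Z$, but only by containing the whole line.
\end{example}

Our third result shows that J-2 can neither be omitted nor be replaced by the remaining axioms of excellence together with the Nagata property.

\begin{theorem}\label{counter}
For $n=3$ and $n=4$ there is a normal noetherian $\CC$-domain $A$ of dimension $n$, all of whose local rings are excellent and Cohen--Macaulay, with the following properties. The singular locus $Z$ of $X=\Spec A$ is closed and every $G_x$ has order at most $4$, but conditions (ii)--(vi) fail. For $n=4$ the ring $A$ is Nagata.
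\end{theorem}

These dimensions are the smallest possible. If $Z$ has codimension $\geq 2$, it is J-2 whenever $\dim X\leq2$, and also whenever $X$ is Nagata of dimension $3$ \cite[Tag 07PJ]{Stacks}.

Results of this kind began with klt varieties over $\CC$. Xu \cite{Xu} proved a local finiteness theorem for them, and Greb, Kebekus and Peternell \cite{GKP} obtained (iii) and (iv) with the help of Whitney stratifications. The strongly $F$-regular case was treated locally in \cite{CST} and globally in \cite{BCGST}. The global argument rests on Gabber's theorem that $R^1j_*G$ is constructible when $G$ is a finite group and $j$ is the inclusion of the complement of a closed subset of codimension $\geq2$ in a normal excellent scheme \cite[Th\'eor\`eme 1.3]{Deg}. That theorem concerns one group at a time, and \cite[Proposition 3.2]{BCGST} applies it when the groups $\pi_1(X_x\bs Z_x)$ themselves, and not only their images, have bounded order. Carvajal-Rojas and St\"abler \cite[Theorem 3.6]{CRS} give a related theorem on towers and point out that the uniform bound can be avoided. Stibitz's stratification \cite[Theorem 2]{Sti} controls all quasi-\'etale covers simultaneously, provided a regular alteration exists, and is the closest predecessor of Theorem \ref{finite}. In another direction, Vial \cite{Vial} has studied towers of quasi-torsors under finite group schemes.

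The proof of Theorem \ref{finite} uses no form of resolution or uniformization. We fix an irreducible closed subset $S$ and show that the link at a general point of $S$ is simply connected. Hypersurface sections and the local Lefschetz method of \cite[X]{SGA2} reduce the codimension of $S$ until the Zariski--Nagata theorem applies. (A Lefschetz argument also enters the proof of Gabber's theorem.) The difficulty is to obtain the necessary depth, since normalizations need not be finite. For this we use a partial normalization studied by Koll\'ar \cite{Kol}, together with a finiteness property due to Matijevic \cite{Mj}. Although this partial normalization may be infinite, we show that near a general point of $S$ it only removes nilpotents from the completion. Theorem \ref{main} then follows by a compactness argument, with the same group theory as in \cite{BCGST,Sti}. The example in Theorem \ref{counter} is a relative version of Hochster's construction of rings with non-open loci \cite{Hoc}.

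\begin{notation}
For a finite morphism $\rho$, we write $\Branch(\rho)$ for the closed subset of the target over which $\rho$ is not \'etale. A cover is \emph{Galois} if its extension of function fields is. A scheme is \emph{simply connected} if it is nonempty and connected and all its finite \'etale covers are trivial. Irreducible closed subsets carry their reduced structure. If $S$ is the closure of a point $\eta\in X$, a statement holds \emph{for general $x\in S$} if it holds for all $x\neq\eta$ in some nonempty open subset of $S$. To \emph{shrink} $X$ is to replace it by an open neighborhood of $\eta$.
\end{notation}

\section{Inertia Groups and Links}

We begin by collecting the local facts that will be needed. Let $X$, $Z$ and $U$ be as in the introduction and put $\Gamma=\pi_1(U)$. Let $\tilde X$ be the normalization of $X$ in the maximal extension of its function field that is unramified over $U$. The Galois group of this extension is $\Gamma$, and every cover of $X$ has the form $Y_H=\tilde X/H$ for an open subgroup $H$. The inertia group $I(\tilde x)$ of a point $\tilde x\in\tilde X$ consists of the elements of $\Gamma$ that fix $\tilde x$ and act trivially on its residue field. The next lemma is standard ramification theory for normal domains, together with going-down; see \cite[V]{SGA1}.

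\begin{lem}\label{inertia}
\begin{enumerate}[(a)]
\item The group $\Gamma$ acts transitively on the points $\tilde x$ above a given $x\in X$, and their inertia groups are the conjugates of $G_x$.
\item For open subgroups $H'\subseteq H$, the map $Y_{H'}\to Y_H$ is \'etale at the image of $\tilde x$ if and only if $I(\tilde x)\cap H\subseteq H'$. If $H$ is normal, then $I(\tilde x)$ maps onto the inertia group in $\Gamma/H$ of the image of $\tilde x$ in $Y_H$.
\item Every generization of the image of $\tilde x$ in $Y_H$ lifts to a generization $\tilde\xi$ of $\tilde x$, and $I(\tilde\xi)\subseteq I(\tilde x)$.
\end{enumerate}
\end{lem}

\begin{definition}
For a point $x$ of any noetherian scheme $X$, let $R_x$ be the completion of $\OO_{X,x}^{\sh}$. The link $L_x$ is the complement of the closed point in $\Spec R_x$.
\end{definition}

If $X'\to X$ is finite, then $X'\times_X\Spec R_x$ is a finite disjoint union of schemes $\Spec R_{x'}$ with $x'$ above $x$. We will also use two classical results. First, a finite universal homeomorphism, such as a nilpotent thickening, induces an equivalence on finite \'etale covers \cite[IX 4.10]{SGA1}. Second, the punctured spectrum of a strictly Henselian noetherian local ring is simply connected if the ring is regular of dimension $\geq2$ (Zariski--Nagata) or a complete intersection of dimension $\geq3$ (Grothendieck) \cite[X 3.4]{SGA2}.

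\begin{lem}\label{branch}
Let $\rho:W\to T$ be a finite surjective morphism of integral normal noetherian schemes. If $t$ is a generic point of $\Branch(\rho)$ and $\dim\OO_{T,t}\geq2$, then $L_t$ is not simply connected.
\end{lem}
\begin{proof}
Put $B=(\rho_*\OO_W)_t$. The points above $t$ have codimension $\geq2$ by going-down. By normality, $B$ and $\OO_{T,t}$ are therefore the sections of $\rho_*\OO_W$ and $\OO_T$ over the punctured spectrum of $\OO_{T,t}$. Flat base change gives $B\otimes R_t=H^0(W\times_TL_t,\OO)$ and $R_t=H^0(L_t,\OO)$. The map $W\times_TL_t\to L_t$ is finite \'etale. If it were trivial, $B\otimes R_t$ would be a product of copies of $R_t$, and $\rho$ would be \'etale over $t$ by faithfully flat descent.
\end{proof}

The following is a case of Grothendieck's local Lefschetz theorem \cite[X]{SGA2}. We include the short proof.

\begin{lem}\label{lefschetz}
Let $C$ be a complete noetherian local ring and $f$ a nonzerodivisor in its maximal ideal, with $\depth C/fC\geq2$. If the punctured spectrum of $C/fC$ is simply connected, so is that of $C$.
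\end{lem}
\begin{proof}
Let $L$ and $L_k$ be the punctured spectra of $C$ and $C/f^kC$. All these rings have depth $\geq2$, so $L$ is connected and $H^0(L_k,\OO)=C/f^kC$. It is enough to find a section of any nonempty finite \'etale $V\to L$. There is one over $L_1$, and it lifts uniquely to each $L_k$. The lifts give compatible $C$-algebra maps $H^0(V,\OO)\to C/f^kC$, hence a $C$-algebra map $H^0(V,\OO)\to C$. Since $V$ is the restriction of $\Spec H^0(V,\OO)$ to $L$, this is a section.
\end{proof}

\section{Where Purity Can Fail}

In this section we prove Theorem \ref{finite} and apply it to branch loci. Throughout, $X$ is a noetherian scheme, $\eta$ is a point of $X$, and the closure $S$ of $\eta$ is assumed to be J-2. Every integral scheme finite over $S$ is then J-2, and in particular has a nonempty regular open subset. We first show that general links are connected.

\begin{lem}\label{connected}
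For general $x\in S$, the preimage of $S$ in $\Spec R_x$ is regular of dimension $\geq1$, has generic point above $\eta$, and is contained in every irreducible component of $\Spec R_x$. The same holds for $X_x$. In particular $L_x$ is nonempty and connected.
\end{lem}
\begin{proof}
Write $X=\Spec A$ and $S=V(P)$. After shrinking, $A/P$ is regular and, by generic freeness \cite[Theorem 24.1]{Mat}, $\gr_P(A)$ is flat over $A/P$. Let $x\in S\bs\{\eta\}$ and let $R$ be $R_x$ or $\OO_{X,x}^{\sh}$. Then $R/PR$ is a regular local ring of positive dimension, faithfully flat over $\OO_{S,x}$, and $\gr_{PR}(R)$ is flat over it. An element outside $PR$ is thus a nonzerodivisor on $\gr_{PR}(R)$, and hence on $R$ by Krull's intersection theorem. So every minimal prime of $R$ lies in $PR$.
\end{proof}

\begin{example}
The two conditions used in this proof do not imply simple connectedness. Let $E\to\Delta$ be an elliptic fibration of a smooth complex surface over a smooth affine curve. Suppose the fiber over $t=0$ has multiplicity $r>1$, where $t$ is a function on $\Delta$ with a single, simple zero. Let $X$ be the relative affine cone over $E$ for a sufficiently ample line bundle. Its locus of vertices $S\cong\Delta$ is regular, and $X$ is normally flat along $S$. Adjoining $t^{1/r}$ and normalizing gives a cover that is branched only at the vertex over $t=0$. Further shrinking will therefore be necessary.
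\end{example}

The next lemma allows us to replace $X$ by a finite cover, however ramified.

\begin{lem}\label{descent}
Let $\rho:X'\to X$ be finite and surjective, and let $S_1,\dots,S_r$ be the closures of the points above $\eta$. If $L_{x'}$ is simply connected for general $x'$ in each $S_j$, then $L_x$ is simply connected for general $x\in S$.
\end{lem}
\begin{proof}
Put $X''=X'\times_XX'$. Finite maps are closed, so by shrinking $X$ we can arrange the following.
\begin{enumerate}[(1)]
\item The preimages of $S$ in $X'$ and in $X''$ are, as sets, the disjoint unions of the closures of the points above $\eta$.
\item $S$ is regular, and each $S_j\to S$ is a finite universal homeomorphism followed by a finite \'etale map.
\item For $x\in S\bs\{\eta\}$, the link $L_x$ is connected, the links of $X'$ above $x$ are simply connected, and the links of $X''$ above $x$ are connected.
\end{enumerate}
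For (2) we spread out the separable closure of $\kappa(\eta)$ in the function field of $S_j$. For (3) we use the hypothesis and Lemma \ref{connected}.

Fix $x\in S\bs\{\eta\}$ and put $L=L_x$. Let $L'$ and $L''$ be its base changes to $X'$ and $X''$, and let $M$, $M'$, $M''$ be the preimages of $S$ in these three schemes. Then $M$ is nonempty and connected. The connected components of $L'$ and $L''$ are links of points above $x$. By (1), each component of $L''$ meets $M''$. Since $R_x$ is strictly Henselian, (1) and (2) show that the part of $M'$ in any component of $L'$ maps to $M$ by a finite universal homeomorphism.

Let $V\to L$ be nonempty and finite \'etale. It is trivial over $L'$, hence over $M'$, hence over $M$. Choose a section $s$ over $M$. Each component of $L'$ meets $M'$ in a nonempty connected set, so the pullback of $s$ extends to a section $s'$ over $L'$. The two pullbacks of $s'$ to $L''$ agree on $M''$, and therefore agree. Morphisms of \'etale schemes descend along finite surjective maps \cite[IX 3.2]{SGA1}, so $s'$ descends to a section over $L$.
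\end{proof}

We now choose a finite cover that approximates a partial normalization to first order. The ring $E$ in the proof below is the normalization along the closed point considered in \cite{Kol}, and the finiteness of $E/hE$ is a case of \cite{Mj}.

\begin{lem}\label{partial}
Let $A$ be a noetherian domain with fraction field $K$ and let $P$ be a nonzero prime. There is a finite extension $A\subseteq A_1\subseteq K$ with the following property. For each prime $Q$ of $A_1$ above $P$ there are a nonzero $f\in Q$ and a noetherian local ring $D$, with $(A_1)_Q\subseteq D\subseteq K$, such that
\begin{enumerate}[(1)]
\item $D$ is integral over $(A_1)_Q$, and each element of $D/(A_1)_Q$ is killed by a power of $Q$;
\item $D=(A_1)_Q+fD$;
\item either $D$ is a discrete valuation ring with uniformizer $f$, or $\depth D\geq2$.
\end{enumerate}
\end{lem}
\begin{proof}
Put $B=A_P$. Let $E$ be the ring of all $b\in K$ that are integral over $B$ and satisfy $P^kb\subseteq B$ for some $k$.

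We claim that $E/hE$ is a finite $B$-module for every nonzero $h\in B$. Let $M=E/B$. Multiplication by $h$ embeds $(0:_Mh)$ in $B/hB$, so $(0:_Mh)$ has finite length $\ell$. A finitely generated submodule $M'\subseteq M$ has finite length, so $M'/hM'$ has the same length as $(0:_{M'}h)$, which is at most $\ell$. Passing to the colimit, $M/hM$ has length at most $\ell$, and the claim follows. Every nonzero ideal of $E$ contains such an $h$, so $E$ is noetherian.

Fix a nonzero $h\in P$. It lies in every maximal ideal $\ger n$ of $E$. If $\depth E_{\ger n}=1$, then $\ger n$ is associated to $E/hE$, so there is $b\in K\bs E$ with $\ger nb\subseteq E$. Then $P^kb\subseteq B$ for some $k$, so $b$ cannot be integral. Hence $\ger nb\not\subseteq\ger n$. It follows that $\ger nE_{\ger n}$ is principal and $E_{\ger n}$ is a discrete valuation ring.

Choose finitely many elements of $E$ generating $E/h^2E$ over $B$. After multiplying them by elements of $A\bs P$, we may assume they are integral over $A$. Let $A_1$ be the $A$-algebra they generate. Since $(A_1)_P\to E/h^2E$ is surjective, exactly one maximal ideal $\ger n$ of $E$ lies over $Q$. Put $D=E_{\ger n}=E\otimes_{A_1}(A_1)_Q$. Then (1) holds, and $D=(A_1)_Q+h^2D$. If $\depth D\geq2$, take $f=h$. Otherwise some element of $(A_1)_Q$ is congruent to a uniformizer of $D$ modulo $h^2D$, and we obtain $f$ by clearing its denominator.
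\end{proof}

\begin{proposition}\label{general}
If $\dim\OO_{X,\eta}\geq1$, then $L_x$ is simply connected for general $x\in S$.
\end{proposition}
\begin{proof}
We use induction on $c=\dim\OO_{X,\eta}$. Shrink $X$ so that it is affine and all its irreducible components contain $\eta$. Apply Lemma \ref{descent} first to the disjoint union of the components and then to the extension of Lemma \ref{partial}. At the points above $\eta$, the local rings have dimension between $1$ and $c$. So we may assume that $X=\Spec A$ is integral, that $S=V(P)$ is regular, and that we have $f\in P$ and $D\supseteq A_P$ satisfying (1)--(3) of Lemma \ref{partial}. We call the two alternatives in (3) the \emph{valuation case} and the \emph{depth case}. Put
\[A'=D\cap A[1/f],\qquad J=A\cap fD,\qquad \bar A=A/J.\]
Then $J\subseteq P$ and $\bar A\subseteq\bar A_P=D/fD$. These definitions commute with inverting an element of $A\bs P$, which is how we will shrink $X$.

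\smallskip
\noindent\emph{Step 1. After shrinking, $A'$ is integral over $A$.}
The integral closure $A^\nu$ of $A$ is a Krull domain by the Mori--Nagata theorem \cite[33.10]{Nag}. So only finitely many of its height one primes contain $f$, and we may assume that all of these contract into $P$. Let $\ger q$ be any height one prime of $A^\nu$. If $f\notin\ger q$, then $A^\nu_{\ger q}$ contains $A[1/f]$. If $f\in\ger q$, it contains $A_P$ and hence $D$. Thus $A'\subseteq\bigcap_{\ger q}A^\nu_{\ger q}=A^\nu$.

\smallskip
\noindent\emph{Step 2. After shrinking, $A'/fA'=\bar A$. In the depth case we also have $\depth\bar A_x\geq2$ for all $x\in S\bs\{\eta\}$.}
Since $A'\cap fD=fA'$, the first assertion says that the image of $A'$ in $D/fD$ is $\bar A$. In the valuation case $J=P$, and $\bar A$ is a regular domain with fraction field $D/fD$. The image of $A'$ is integral over $\bar A$ by Step 1, so it equals $\bar A$.

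In the depth case, choose $g\in P$ that is a nonzerodivisor on $\bar A_P=D/fD$, and hence on $\bar A$. Shrink so that all associated primes of $A/fA$ and of $\bar A/g\bar A$ are contained in $P$. The same is then true of $A/f^kA$ and $\bar A/g^k\bar A$ for every $k$. Therefore
\[A_P\cap A[1/f]=A,\qquad \bar A\cap g^k\bar A_P=g^k\bar A.\]
Let $b\in A'$ have image $\bar b\in\bar A_P$. By (1), $g^kb\in A_P$ for some $k$, so $g^kb\in A$. Then $g^k\bar b\in g^k\bar A$, and so $\bar b\in\bar A$. Finally, a prime strictly containing $P$ is not associated to $\bar A/g\bar A$, which gives the assertion on depth.

\smallskip
\noindent\emph{Step 3. For $x\in S\bs\{\eta\}$, the ring $R=R_x$ has a quotient $C$ by a nilpotent ideal such that $f$ is a nonzerodivisor on $C$ and $C/fC=R/JR$.}
Put $R'=R\otimes_AA'$. By flatness $R\subseteq R'\subseteq R[1/f]$, and $f$ is a nonzerodivisor on these rings. By the first two steps, $R'$ is integral over $R$ and $R'/fR'=R/JR$. Let $C$ be the $f$-adic completion of $R'$. Then $f$ is a nonzerodivisor on $C$ and $C/fC=R/JR$. As $R$ is $f$-adically complete, $R\to C$ is surjective. Its kernel is $\ger a=\bigcap_k(R\cap f^kR')$.

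Let $\ger q$ be a minimal prime of $R$. Then $f\notin\ger q$, so $R/\ger q$ is not a field, and it is dominated by a discrete valuation ring $\mathcal V$ of its fraction field \cite[Tag 00PH]{Stacks}. The map $R[1/f]\to\Frac(R/\ger q)$ sends $R'$ into $\mathcal V$, by integrality. So it sends $\ger a$ into $\bigcap_kf^k\mathcal V=0$. Thus $\ger a$ lies in every minimal prime and is nilpotent.

\smallskip
\noindent\emph{Step 4. Conclusion.}
It suffices to show that the punctured spectrum of $C$ is simply connected for general $x$. In the valuation case $C/fC=R/PR$ is regular of dimension $\geq1$. So $C$ is regular of dimension $\geq2$, and the Zariski--Nagata theorem applies. This includes the case $c=1$.

In the depth case, $C/fC$ is the completed strict Henselization of $\bar A_x$, so it has depth $\geq2$ by Step 2. The closure of $\eta$ in $\Spec\bar A$ is again $S$, and
\[1\leq\dim\bar A_P=\dim D-1=\dim A_P-1<c.\]
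By induction the punctured spectrum of $C/fC$ is simply connected for general $x$. Lemma \ref{lefschetz} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Suppose that there are infinitely many exceptional points. Let $S\subseteq Z$ be minimal among the closed subsets containing infinitely many of them. Then $S$ is irreducible, and each nonempty open subset of $S$ contains infinitely many exceptional points. By Proposition \ref{general}, the generic point $\eta$ of $S$ has $\dim\OO_{X,\eta}=0$. But then $X_{\mathrm{red}}$ agrees with $S$ near $\eta$, so it is regular there. This contradicts the Zariski--Nagata theorem.
\end{proof}

\begin{theorem}\label{loci}
Let $X$ and $Z$ be as in Theorem \ref{main}. There is a finite set $\Sigma\subseteq Z$ such that the branch locus of every cover of $X$ is the closure of a subset of $\Sigma$.
\end{theorem}
\begin{proof}
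Let $\Sigma$ consist of the points of $Z$ that have codimension one in $X$, together with the exceptional points of Theorem \ref{finite}. The former are generic points of $Z$, so $\Sigma$ is finite. By Lemma \ref{branch} it contains every generic point of every branch locus.
\end{proof}

\section{Proof of the Main Theorem}

Only the first implication below uses that $Z$ is J-2. The implications (ii) $\imp$ (i) and (vi) $\imp$ (iii) are immediate.

\medskip
\noindent\textbf{(i) $\imp$ (ii).}
\begin{proof}
For an open normal subgroup $H\subseteq\Gamma$, put
\[B_H=\{x\in X: G_x\cap H\neq1\}.\]
By Lemma \ref{inertia}, $B_H$ is the image in $X$ of the union of the branch loci of all the maps $Y_{H'}\to Y_H$, for $H'\subseteq H$ open. The preimage of $Z$ in $Y_H$ is J-2. So Theorem \ref{loci}, applied to $Y_H$, shows that only finitely many distinct branch loci occur. Hence $B_H$ is closed.

We have $B_{H_1\cap H_2}\subseteq B_{H_1}\cap B_{H_2}$ and $X$ is noetherian, so one of these sets, say $B_{H_0}$, is contained in all the others. If $G_x$ is finite, some open normal subgroup meets it trivially, and so $x\notin B_{H_0}$. Under (i) the set $B_{H_0}$ is therefore empty.
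\end{proof}

\begin{remark}
Without assuming (i), the argument shows that the set of $x$ with $G_x$ finite is the open set $X\bs B_{H_0}$. One Galois cover thus removes all the finite obstructions, even when others are infinite.
\end{remark}

\noindent\textbf{(ii) $\imp$ (v).}
\begin{proof}
Take $H$ as in (ii). If $\tilde x$ maps to $y\in Y_H$, then $I(\tilde x)$ maps isomorphically onto the inertia group $I(y)\subseteq\Gamma/H$. For a subgroup $F\subseteq\Gamma/H$ the condition $I(y)\supseteq F$ is closed. So the set $\{y:I(y)=F\}$ is locally closed and has finitely many generic points. If $y$ lies in this set, it is a specialization of one such generic point $\xi$. Lift $\xi$ to a generization $\tilde\xi$ of $\tilde x$. Then $I(\tilde\xi)\subseteq I(\tilde x)$ and both have order $|F|$, so they are equal. There are finitely many $F$ and $\xi$, so (v) follows from Lemma \ref{inertia}(a).
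\end{proof}

\noindent\textbf{(v) $\imp$ (vi).}
\begin{proof}
Let $G_1,\dots,G_r$ represent the conjugacy classes. A tower as in (iii) corresponds to a chain of open normal subgroups $H_0\supseteq H_1\supseteq\cdots$. If $X_{i+1}\to X_i$ is not \'etale, then $G_j\cap H_{i+1}\neq G_j\cap H_i$ for some $j$, by Lemma \ref{inertia}(b) and normality. This happens for at most $\sum_j\log_2|G_j|$ values of $i$.
\end{proof}

\noindent\textbf{(iii) $\imp$ (ii).}
\begin{proof}
Suppose (ii) fails, and put $H_0=\Gamma$. Given an open normal subgroup $H_i$, choose $\gamma\neq1$ in some $G_x\cap H_i$, and then an open normal subgroup $H_{i+1}\subseteq H_i$ of $\Gamma$ not containing $\gamma$. None of the maps $Y_{H_{i+1}}\to Y_{H_i}$ is \'etale.
\end{proof}

\noindent\textbf{(ii) $\Leftrightarrow$ (iv).}
\begin{proof}
The Galois cover $Y_H$ has the property in (iv) if and only if $Y_{H'}\to Y_H$ is \'etale for every open $H'\subseteq H$. These $H'$ have trivial intersection. By Lemma \ref{inertia}(b), the property therefore says that $H$ meets every inertia group trivially.
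\end{proof}

\section{A Counterexample without J-2}

We now prove Theorem \ref{counter}. We first construct an $n$-dimensional singularity, flat over a surface node, with a double cover branched at a single point. We then take the fiber product of infinitely many copies over the node, and localize.

\medskip
\noindent\textbf{The building block.} In $\CC[t_1,\dots,t_n]$ put
\[\varphi=\sum_jt_j^2,\qquad \psi_2=\sum_jjt_j^2,\qquad
\psi=\begin{cases}\psi_2+t_1^4&\text{if }n=3,\\ \psi_2&\text{if }n=4.\end{cases}\]
Let $\Lambda_0=\CC[a,b]_{(a,b)}$ and $F=\Lambda_0[t_1,\dots,t_n]/(\varphi-a,\psi-b)$. Let $\sigma$ be the involution $t\mapsto-t$ of $F$.

\begin{lem}\label{fibers}
The ring $F^\sigma$ is faithfully flat over $\Lambda_0$, with geometrically integral fibers. For $n=4$ the fibers are also geometrically normal.
\end{lem}
\begin{proof}
Homogenize the two equations with a variable $t_0$ to obtain a closed subscheme of $\mathbb{P}^n_{\Lambda_0}$. For $n=4$ its closed fiber is the cone over a smooth intersection of two quadrics in $\mathbb{P}^3$. This is an integral normal complete intersection. For $n=3$ the closed fiber is the complete intersection curve $\varphi=t_0^2\psi_2+t_1^4=0$. On the conic $\varphi=0$ in $\mathbb{P}^2$, the form $\psi_2$ has four simple zeros, and $t_1$ vanishes at none of them. So the projection of the curve from $(1:0:0:0)$ to the conic has finite fibers, and its generic fiber is the spectrum of the quadratic field extension given by $(t_0/t_1)^2=-t_1^2/\psi_2$. The curve is therefore irreducible and generically reduced. Being Cohen--Macaulay, it is integral.

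In both cases the equations form a regular sequence on the closed fiber, so the projective family is flat. In a proper flat family, geometric integrality and geometric normality of the fibers are open conditions \cite[12.2.4]{EGA}. As $\Lambda_0$ is local and the closed fiber of $\Spec F$ is nonempty, the assertions hold for $F$. They pass to $F^\sigma$, because it is a direct summand of $F$ whose formation commutes with base change.
\end{proof}

Let $\Lambda_1=\CC[u,v]_{(u,v)}$, regarded as a $\Lambda_0$-algebra by $a=u^2$ and $b=v^2$. Let $\tau$ be the involution $(u,v)\mapsto(-u,-v)$, and let $\Lambda=\Lambda_1^\tau$, with maximal ideal $\ger n$. Put
\[V=F\otimes_{\Lambda_0}\Lambda_1,\qquad W=V^{\langle\sigma,\tau\rangle}=F^\sigma\otimes_{\Lambda_0}\Lambda,\]
and write $V_o$ and $W_o$ for the local rings at the origin $o$.

The ring $V_o$ is the $n$-dimensional complete intersection $\varphi=u^2$, $\psi=v^2$. It has an isolated singularity, since the diagonal quadrics $\varphi-u^2$ and $\psi_2-v^2$ cut out a smooth complete intersection in $\mathbb{P}^{n+1}$. The involutions $\sigma$ and $\sigma\tau$ fix only $o$, while $\tau$ fixes the locus $u=v=0$, which has codimension two. Hence $W_o$ is normal and Cohen--Macaulay, and $\Spec V_o\to\Spec W_o$ is branched exactly along the zero set of $\ger n$. By purity, this set is also the singular locus of $W_o$. Finally, the double cover $\Spec V^\tau\to\Spec W$ is \'etale away from $o$, since $t=0$ forces $a=b=0$.

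\medskip
\noindent\textbf{The ring $A$.} Take copies $W_1,W_2,\dots$ of $W$, with maximal ideals $\ger m_i\subset W_i$ at the origin, and put $T_N=W_1\otimes_\Lambda\cdots\otimes_\Lambda W_N$. By Lemma \ref{fibers}, the maps $W_i\to T_N$ for $i\leq N$ and $T_N\to T_{N'}$ for $N\leq N'$ are faithfully flat with geometrically integral fibers. So they extend prime ideals to prime ideals. In particular $T_N$ is a domain, and the $\ger m_iT_N$ for $i\leq N$ are distinct primes of height $n$. Let $A_N$ be the semilocalization of $T_N$ at these primes.

The contraction of $\ger m_iT_{N'}$ to $T_N$ is $\ger m_iT_N$ if $i\leq N$, and is $\ger nT_N\subseteq\ger m_1T_N$ if $N<i\leq N'$. We thus obtain faithfully flat maps $A_N\to A_{N'}$, which again extend primes to primes. Put $A=\varinjlim A_N$ and $X=\Spec A$.

\begin{proof}[Proof of Theorem \ref{counter}]
\emph{$A$ is noetherian.} Each $A_N$ has dimension $n$, so $\dim A\leq n$. For a prime $\ger p$ of $A$, the ideals $(\ger p\cap A_N)A$ form an increasing chain of primes with union $\ger p$. This chain must stabilize, so $\ger p$ is extended from some $A_N$. Thus all primes are finitely generated, and $A$ is noetherian by Cohen's theorem. It also follows that the closed points of $X$ are exactly the points $x_i$ given by $\ger m_iA$.

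\smallskip
\emph{The local rings.} The map $\Spec W_j\to\Spec\Lambda$ is smooth at the generic point of its closed fiber. Choose $s_{j,1},\dots,s_{j,n-2}\in W_j$ such that $W_j$ is \'etale over $\Lambda[s_{j,1},\dots,s_{j,n-2}]$ at that point. Let $k_i$ be the purely transcendental extension of $\CC$ generated by the $s_{j,l}$ with $j\neq i$. For such $j$, the point $x_i$ maps to the generic point of the closed fiber of $\Spec W_j$. So $\OO_{X,x_i}$ is a filtered colimit of essentially \'etale local algebras over the local ring of $W_o\otimes_\CC k_i$ at the origin, and the two rings have the same strict Henselization.

It follows that $X$ is normal and Cohen--Macaulay of dimension $n$, and that its singular locus is the closed set $Z=V(\ger nA)$. The G-ring property passes to strict Henselizations \cite[Tag 07QR]{Stacks} and descends along faithfully flat regular maps \cite[Theorem 32.2]{Mat}. So $\OO_{X,x_i}$ is a Cohen--Macaulay local G-ring, and is therefore excellent \cite[7.8.3]{EGA}.

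\smallskip
\emph{The obstructions are finite.} The scheme $X_{x_i}\bs Z_{x_i}$ has a Galois \'etale cover with group $\langle\sigma,\tau\rangle$, namely the complement of $u=v=0$ in the strict Henselization of $V_o\otimes_\CC k_i$ at the origin. This cover is simply connected. Indeed, its finite \'etale covers extend to the regular punctured spectrum by Zariski--Nagata, and are then trivial by Grothendieck's theorem on complete intersections. So $\pi_1(X_{x_i}\bs Z_{x_i})=\langle\sigma,\tau\rangle$ has order $4$. By Lemma \ref{inertia}(c), every $G_x$ has order at most $4$.

\smallskip
\emph{Condition (v) fails.} Pull back the double cover $\Spec V^\tau\to\Spec W$ along the $i$th projection $X\to\Spec W$. The result is \'etale away from $x_i$, and it is connected over $X_{x_i}\bs Z_{x_i}$ by the preceding paragraph. It defines a character $\pi_1(U)\to\mathbb{Z}/2$ that is nontrivial on $G_{x_i}$ and trivial on $G_{x_j}$ for all $j\neq i$. So the groups $G_{x_i}$ are pairwise nonconjugate. By the last sentence of Theorem \ref{main}, all of (ii)--(vi) fail.

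\smallskip
\emph{$A$ is Nagata for $n=4$.} Write a prime of $A$ as $\ger p=\ger qA$, with $\ger q$ a prime of $A_N$. The normalization $B$ of $A_N/\ger q$ is finite, as $A_N$ is essentially of finite type over $\CC$. The maps $A_N\to A_{N'}$ are flat with geometrically normal fibers, so the rings $B\otimes_{A_N}A_{N'}$ are normal. Their colimit $B\otimes_{A_N}A$ is then normal, and it is finite and birational over $A/\ger p$. Thus every $A/\ger p$ has finite normalization. In characteristic zero this is the Nagata property.
\end{proof}

\section{Applications}

We first apply Theorem \ref{finite} to the local groups $\pi_x=\pi_1(X_x\bs Z_x)$ themselves. The following result should be compared with \cite[Proposition 3.2]{BCGST}, where $X$ is excellent, $Z$ has codimension $\geq2$, and a bound on the orders is a hypothesis.

\begin{corollary}
Let $X$ and $Z$ be as in Theorem \ref{main}. If $\pi_\eta$ is finite, then $\pi_x\cong\pi_\eta$ for general $x$ in the closure $S$ of $\eta$. In particular, if every $\pi_x$ is finite, then only finitely many groups occur up to isomorphism.
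\end{corollary}
\begin{proof}
We may assume $\eta\in Z$. The universal cover of $X_\eta\bs Z_\eta$ spreads out to a Galois cover $Y\to X'$ with group $\pi_\eta$, where $X'$ is a connected affine \'etale neighborhood of $\eta$. Above the marked point of $X'$ there is a single point $\xi$, and its inertia group is all of $\pi_\eta$. The same is true of the inertia group of any specialization $y$ of $\xi$. If $y$ maps to $x\in S$, we obtain an exact sequence
\[1\to\pi_y\to\pi_x\to\pi_\eta\to1,\]
where $\pi_y$ is formed using the preimage of $Z$. We have $\pi_\xi=1$. The image of a nonempty open subset of the closure of $\xi$ contains a nonempty open subset of $S$. Replacing $(X,\eta)$ by $(Y,\xi)$, we may therefore assume $\pi_\eta=1$.

Let $\Sigma$ be the set defined in the proof of Theorem \ref{loci}, and shrink $X$ so that every point of $\Sigma$ specializes to $\eta$. Apply Lemma \ref{connected} to the closure $T$ of each point of $\Sigma$. For general $x\in S$, every irreducible component of every $T\times_XX_x$ then contains a point above $\eta$.

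Suppose that a cover of $X_x$, \'etale outside $Z_x$, has nonempty branch locus, and let $\zeta$ be a generic point of that locus. The map $X_x\to X$ preserves strict Henselizations, so $\zeta$ lies above a point of $\Sigma$ by Lemma \ref{branch}. The fibers of this map have dimension zero, so $\zeta$ is a generic point of the corresponding $T\times_XX_x$. Hence the cover is branched at a point above $\eta$, which is impossible since $\pi_\eta=1$. All such covers are thus \'etale over $X_x$, and $\pi_x=1$. The last assertion follows by noetherian induction.
\end{proof}

Cai, Lee, Ma, Schwede and Tucker \cite[Theorem D]{CLMST} proved the following. If $R$ is a complete noetherian local domain of mixed characteristic with algebraically closed residue field, and $(R,\Delta)$ is BCM-regular for some $\Delta\geq0$, then the regular locus of $\Spec R$ has finite fundamental group. They obtained global consequences from Stibitz's theorem. With Theorem \ref{main}, no restriction on a base scheme is needed.

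\begin{corollary}
Let $X$ be an integral normal quasi-excellent noetherian scheme and $Z=\Sing(X)$. Suppose that for every closed point $x\in Z$, the ring $R_x$ has mixed characteristic and algebraically closed residue field, and $(R_x,\Delta)$ is BCM-regular for some $\Delta\geq0$. Then (i)--(vi) hold.
\end{corollary}
\begin{proof}
By Lemma \ref{inertia}(c), it suffices to check (i) at closed points $x\in Z$. The ring $\OO_{X,x}^{\sh}$ is a G-ring, so the regular locus of $\Spec R_x$ is the preimage of $U$. The normalization of $X_x$ in a connected finite \'etale cover of $X_x\bs Z_x$ is the spectrum of a normal local G-ring, whose completion is a domain. So the cover remains connected over $R_x$. Thus $\pi_x$ is a quotient of the finite group above.
\end{proof}

Finally, it is known that the Galois hypothesis in (iii) cannot be omitted \cite{GKP}, and that (i) does not force $\pi_1(U)\to\pi_1(X)$ to have finite kernel \cite[Example 1]{Sti}. These two failures turn out to be the same.

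\begin{corollary}
Let $X$ be any integral normal noetherian scheme and $Z\subsetneq X$ a closed subset. Every tower of covers of $X$, Galois or not, is eventually \'etale if and only if the kernel of $\pi_1(U)\to\pi_1(X)$ is finite.
\end{corollary}
\begin{proof}
By Lemma \ref{inertia}, the kernel $N$ is the closed subgroup generated by the union $\mathcal I$ of the inertia groups. If $N$ is finite and $H_0\supseteq H_1\supseteq\cdots$ are open subgroups, then $H_i\cap N$ stabilizes, and the tower is eventually \'etale.

Conversely, suppose all towers are eventually \'etale. Then (iii) holds, hence so does (v), and $\mathcal I$ is a finite union of conjugacy classes of elements of finite order. If $\mathcal I$ is finite, it generates a finite group by Dietzmann's lemma \cite[14.5.7]{Rob}, and we are done. Otherwise some $\gamma\in\mathcal I$ has infinitely many conjugates. Put $N_0=\Gamma$. Given an open normal subgroup $N_i$, the element $\gamma$ has infinitely many $N_i$-conjugates, so one of them, $\gamma_i$, lies outside $\langle\gamma\rangle$. Choose an open normal subgroup $N_{i+1}\subseteq N_i$ of $\Gamma$ with $\gamma_i\notin\langle\gamma\rangle N_{i+1}$, and put $H_i=\langle\gamma\rangle N_i$. Then $\gamma_i\in\mathcal I$ lies in $H_i$ but not in $H_{i+1}$. So none of the maps $Y_{H_{i+1}}\to Y_{H_i}$ is \'etale, a contradiction.
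\end{proof}

\end{document}
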